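# A sharp noise threshold for the master stability prediction of synchronization errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter, we ask when the extended master stability function gives the true synchronization error of a nonlinear network with mismatches of size $\delta$ in its units, outputs and couplings. For flows and maps on directed networks with a uniformly stable synchronous state, the error is fixed to leading order by the statistics of the mean trajectory. In practice, these statistics are taken from one isolated unit. For almost every chaotic quadratic map, we prove that this gives the correct error when the noise amplitude exceeds $\Delta^{2-\varepsilon}$, and that it can fail below $\Delta^{2+\varepsilon}$. Here $\Delta$ is $\delta^2$ plus the mean mismatch. For mismatches with zero mean, the threshold is therefore $\delta^4$.

**Introduction.** The master stability function reduces the stability of synchronization in a network to an equation for one unit [1]. Sun, Bollt and Nishikawa extended it to predict the error caused by mismatched units [2]. Sorrentino and Porfiri added mismatches in the outputs and in the row-sums of the coupling matrix [3]. Later work has treated the effect of heterogeneity on stability [4–6] and has given upper bounds on the error [7,8].

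The error formula of [2,3] rests on two approximations. The network is linearized about its mean trajectory, and that trajectory is then replaced by the orbit of one averaged unit. The second step is what makes the method useful. It is supported in [2] by a shadowing conjecture and is adopted in [3] without proof. It is also delicate, because the statistics of a non-hyperbolic chaotic system can change discontinuously with its parameters [9,10].

We first justify the linearization, for flows and maps and without assuming diagonalizability. Our main results concern the second step, for the standard non-hyperbolic example of quadratic maps. We show that noise far weaker than the mismatches makes the formula asymptotically exact, and we find the sharp exponent of the noise required.

**Problem statement.** We consider the network

$$
\mathcal D x_i=F(x_i,m_i)+\sigma\sum_{j=1}^N A_{ij}H(x_j,p_j)+\eta\,\xi_i(t),\qquad i=1,\dots,N, \tag{1}
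$$

where $\mathcal Dx$ means $\dot x(t)$ or $x(t+1)$, and $F,H$ are smooth. We write $A=A^0+A'$. The mismatches $m_i$, $p_i$, $A'_{ij}$ are at most $\delta$ in modulus, and the noise satisfies $|\xi_i|\le1$ and $\eta\le\delta$. The nominal functions are $f=F(\cdot,0)$ and $h=H(\cdot,0)$, and $\varphi^t$ is the evolution under $f$. We assume that:

(i) $A^0\mathbf 1=0$, and the eigenvalue zero is algebraically simple;

(ii) a compact set $K$ satisfies $\varphi^t(K)\subset\operatorname{int}K$ for all $t>0$;

(iii) for every other eigenvalue $\ell$ of $A^0$, solutions of $\mathcal Dz=[Df+\sigma\ell\,Dh](\varphi^tu)\,z$ decay exponentially, uniformly in $u\in K$.

Assumption (iii) is a uniform version of the decay bound used in [2]. It excludes bubbling [11].

Let $w^TA^0=0$ with $w^T\mathbf 1=1$, and let $\Pi=I-\mathbf 1w^T$. We use the mean $u=w^Tx$ and the transverse part $y=\Pi x$, leaving Kronecker products with the identity implicit. With the row-sum deviations $\rho=A'\mathbf 1$, we set

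$$
d=|w^Tm|+|w^T\rho|,\qquad \Delta=\delta^2+d. \tag{2}
$$

Mismatches with $d=0$ are called balanced. As in [3], the error is measured by $\|x\|_*^2=\sum_i|x_i-\bar x|^2$, where $\bar x$ is the arithmetic mean. The lower and upper limits of its time average are $E^-$ and $E^+$.

Initial states satisfy $u(0)\in K$ and $|y(0)|\le\varepsilon_0$, for a small fixed $\varepsilon_0$. The constants $C,c>0$ and $\theta<1$ may change from line to line. They may depend on the nominal network, but not on the mismatches or on $\eta$.

**Extended master stability function.** Along the nominal orbit $\varphi^tu$, let $Y(t;u)$ solve

$$
\mathcal DY=[I\otimes Df+\sigma A^0\otimes Dh]Y+\Pi m\otimes F_m+\sigma A^0p\otimes H_p+\sigma\Pi\rho\otimes h \tag{3}
$$

with $Y(0)=0$. Put $q_\tau(u)=\|Y(\tau;u)\|_*^2$. For an invariant probability measure $\nu$ of $f$ on $K$, define

$$
Q(\nu)=\lim_{\tau\to\infty}\int q_\tau\,d\nu. \tag{4}
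$$

Only single-unit equations are needed to compute $Q$. If $A^0$ has an eigenbasis $\mathbf v_i$, then $Y=\sum_{i\ge2}\mathbf v_i\otimes z_i$, where $z_i$ solves the parametric equation of [3] with $\omega=\sigma\ell_i$. For symmetric $A^0$, Eq. (4) is the sum $\sum_{i\ge2}\mathcal M^2(\omega_i,\epsilon_i,\zeta_i,\eta_i)$ of that paper, evaluated on $\nu$. In general, the single-unit responses are entire in $\omega$, and one substitutes the matrix $\sigma A^0$ for $\omega$.

**Theorem 1.** *The limit (4) exists. For small $\delta$, after a transient, $u(t)\in K$ and $|y(t)|\le C\delta$. For each fixed $\tau$,*

$$
\bigl|\,\|x(t+\tau)\|_*^2-q_\tau(u(t))\bigr|\le C\theta^\tau\delta^2+C_\tau\delta(\delta^2+\eta). \tag{5}
$$

*As $\delta\to0$ and $\eta/\delta\to0$, both $E^\pm$ lie within $o(\delta^2)$ of the interval $[\min_\nu Q(\nu),\max_\nu Q(\nu)]$.*

*Proof.* In the coordinates $(u,y)$, the linearization about a nominal synchronous orbit is block diagonal. Let $\Phi_\tau(u)$ be its transverse propagator. Triangularizing $A^0$ on the range of $\Pi$ and using (iii) gives $\|\Phi_\tau\|\le C\theta^\tau$. Hence $|Y|\le C\delta$, and

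$$
|q_{\tau+s}(u)-q_\tau(\varphi^su)|\le C\theta^\tau\delta^2 .
$$

Integrating against $\nu$ proves that (4) converges, uniformly in $\nu$.

Taylor expansion over a bounded time gives

$$
\begin{aligned}
u(t+\tau)&=\varphi^\tau(u(t))+O_\tau(|y(t)|+\delta),\\
y(t+\tau)&=\Phi_\tau(u(t))\,y(t)+Y(\tau;u(t))+O_\tau(|y(t)|^2+\delta^2+\eta).
\end{aligned}
$$

Fix $\tau_0\ge1$ with $\|\Phi_{\tau_0}\|\le1/4$. If $u(t)\in K$ and $|y(t)|\le\varepsilon_0$, then $|y(t+\tau_0)|\le|y(t)|/2+C\delta$. By (ii), also $u(t+s)\in K$ for $1\le s\le2\tau_0$. Iteration gives the bounds on $u$ and $y$, and the second expansion then gives (5).

Finally, weak limits of the long-time empirical measures of $u$, as $\delta\to0$, are invariant under $f$. Average (5), let $\delta\to0$, and then let $\tau\to\infty$. ∎

If $K$ carries only one invariant measure, as near an attracting cycle, Theorem 1 proves the formula of [3]. For chaotic units, we must find which measure the network selects.

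**Quadratic units.** From now on time is discrete, the units are scalar, and $f(x)=a-x^2$ with $a<2$. Write $c_k=f^k(0)$ and $\Lambda_k=|(f^k)'(c_1)|$. We assume that

$$
\liminf_{k\to\infty}k^{-1}\log\Lambda_k>0,\qquad \lim_{k\to\infty}k^{-1}\log|c_k|=0. \tag{6}
$$

Almost every $a\in[-1/4,2]$ either has an attracting cycle or satisfies (6) [12]. We use four known consequences of (6).

(F1) All periodic orbits are repelling. There is a unique absolutely continuous invariant probability measure $\mu$. Its support $X$ is a cycle of intervals, contains $0$, and has right endpoint $c_1$. An iterate of $f$ is topologically exact on each interval [13].

(F2) Derivatives grow at a uniform exponential rate along orbit segments that avoid a fixed neighborhood of $0$. This is Mañé's theorem [13].

(F3) For every interval $I\subset X$, the first $C(1+|\log|I||)$ images of $I$ cover $X$. This follows from exactness and the exponential shrinking of preimages [14].

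(F4) The sum $\sum_{j\ge0}1/(f^j)'(c_1)$ is positive [15].

We take $X\subset\operatorname{int}K$, and note that $K\subset[-2,2]$. For $h=f$, assumption (iii) holds, for example, when all $|1+\sigma\ell|\le1/4$. The prediction of [2,3] is $Q(\mu)$.

**Theorem 2.** *Let the vectors $\xi(t)$ be independent and identically distributed, with a bounded density. Fix $0<\varepsilon<1$. If $\delta\to0$, $\eta/\delta\to0$ and $\eta\ge\Delta^{2-\varepsilon}$, then almost surely*

$$
E^\pm=Q(\mu)+o(\delta^2).
$$

*The remainder is uniform in the mismatches and in the initial state.*

For a periodic orbit $O$, let $Q(O)$ be the value of $Q$ on its invariant measure.

**Theorem 3.** *Let $F(x,m)=a+m-x^2$. Suppose that two periodic orbits $O_\pm\subset\operatorname{int}X$ satisfy $|Q(O_+)-Q(O_-)|\ge c_*\delta^2$, with $c_*>0$ fixed. For every $\varepsilon>0$ there is $c>0$ with the following property. For all small $\delta$, there are a common shift $m\to m+\kappa\mathbf 1$ with $|\kappa|\le C\Delta$ and a nonempty open set of initial states on which*

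$$
|E^\pm-Q(\mu)|\ge c\,\delta^2
$$

*for every noise sequence with $0\le\eta\le\Delta^{2+\varepsilon}$.*

The shift leaves $Q$ unchanged and increases $\delta$ and $\Delta$ by at most bounded factors. Thus, over mismatches with $d=O(\delta^b)$, $1\le b\le2$, and for noise $\eta=\delta^s$, the prediction holds when $1<s<2b$ and can fail when $s>2b$.

The hypothesis of Theorem 3 is generic when $X$ is one interval and $h$ is not constant on it. Let $\alpha$ be the fixed point in $X$, and take $p=0$, $\Pi\rho\ne0$ and $m=-\sigma\rho\,h(\alpha)$. The forcing in (3) vanishes at $\alpha$. It does not vanish on a periodic orbit $O$ where $h\not\equiv h(\alpha)$, and such orbits exist because periodic points are dense in $X$. So $Q(O)-Q(\{\alpha\})$ is a nonzero quadratic form in $(\Pi m,p,\Pi\rho)$. It is therefore nonzero for almost every mismatch pattern, and for almost every balanced one.

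Both proofs use the following form of (1), with time written as a subscript:

$$
\begin{aligned}
u_{t+1}&=f(u_t)+g(u_t,y_t)+\eta\,w^T\xi_t,\\
y_{t+1}&=B(u_t)y_t+G(u_t,y_t)+\eta\,\Pi\xi_t .
\end{aligned} \tag{7}
$$

Here $B=f'I+\sigma h'A^0$ acts on the range of $\Pi$. Since $w^Ty=0$ and $w^TA^0=0$, the first-order part of $g$ is $(w^Tm)F_m+\sigma(w^T\rho)h$. For $y=O(\delta)$, this gives $|g|\le C\Delta$ and $|G|\le C\delta$, and the Jacobian of (7) is

$$
\begin{pmatrix}\alpha_t&U_t\\V_t&B_t\end{pmatrix}
=\begin{pmatrix}f'(u_t)+O(\Delta)&O(\delta)\\O(\delta)&B(u_t)+O(\delta)\end{pmatrix}. \tag{8}
$$

Along a pseudo-orbit of $f$ with small errors, any product of $k$ consecutive matrices $B(u_t)+o(1)$ has norm at most $C\theta^k$. This follows from (iii) and continuity, applied to blocks of fixed length.

We also need expansion estimates, obtained by the binding argument of Benedicks and Carleson [16]. Put $D_{s,t}=\prod_{s\le j<t}|f'(u_j)|$. Fix $0<\beta<1/10$, and let $n(r)$ be the least $n$ with $\Lambda_n\ge r^{-1-2\beta}$. By (6), $n(r)\le C_0\log(1/r)$ for small $r$, with $C_0$ independent of $\beta$.

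**Lemma 1.** *There are $r_0,\gamma>0$, $\lambda>e^\gamma$ and $C$, depending on $\beta$, such that the following holds for all small $r_*$. Let $u_t\in K$ satisfy $|u_{t+1}-f(u_t)|\le r_*^{1+3\beta}$.*

*(a) If $|u_0|\le r$ and $r_*\le r\le r_0$, then for $1\le k\le n(r)$,*

$$
|u_k-c_k|\le Cr^\beta,\qquad |u_k|\ge r^\beta,\qquad \Lambda_k/2\le D_{1,k+1}\le2\Lambda_k .
$$

*(b) If $|u_j|\ge r_*$ for $s\le j<t$, then $D_{s,t}\ge C^{-1}\lambda^{t-s}\min_{s\le j<t}|u_j|$.*

*(c) If, in addition, $|u_t|\le e^{\gamma(t-j)}|u_j|$ for $s\le j<t$, then $D_{s,t}\ge C^{-1}\lambda^{t-s}|u_s|^{-\beta}$.*

*Proof.* (a) For small $r_0$, Eq. (6) gives $|c_k|\ge r^{\beta/2}$ for $k\le n(r)$. The differences $e_k=u_k-c_k$ satisfy $|e_1|\le2r^{1+3\beta}$ and

$$
\frac{|e_{k+1}|}{\Lambda_k}\le\Bigl(1+\Bigl|\frac{e_k}{2c_k}\Bigr|\Bigr)\frac{|e_k|}{\Lambda_{k-1}}+\frac{r^{1+3\beta}}{\Lambda_k}.
$$

Since $\sum1/\Lambda_k<\infty$, induction gives $|e_k|\le Cr^{1+3\beta}\Lambda_{k-1}\le Cr^\beta$. The induction closes because $\sum_k|e_k/c_k|\le Cn(r)r^{\beta/2}$ is small. All three claims follow.

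For (b) and (c), we first recall an observation of Guckenheimer [17]: if $|f^nx|\le|f^jx|$ for all $0\le j<n$, then $|(f^n)'(x)|\ge1$. To prove it, split the orbit at its successive minima in modulus. This reduces the claim to the case $|f^nx|\le|x|<|f^jx|$ for $0<j<n$. If $|f^nx|=|x|$, one of $\pm x$ is a repelling periodic point and we are done. Otherwise, consider the maximal interval around $x$ on which all these inequalities are strict. It contains no critical point of $f^n$. At either endpoint $x'$, the sequence $|f^jx'|$ is periodic and is minimal at $j=0$. Hence $|f^nx'|=|x'|$ and $|(f^n)'(x')|>1$. The minimum principle for maps with negative Schwarzian derivative gives the claim.

Call a stretch of the pseudo-orbit free if it stays outside $(-r_0,r_0)$. By (F2) and continuity, a free stretch of length $k$ has derivative product at least $C^{-1}\lambda_1^k$, with $\lambda_1>1$. If its next point lies in $(-r_0,r_0)$, the product is at least $\lambda^k/2$, for $\lambda>1$ close enough to $1$. For large $k$ this follows from the previous bound. For bounded $k$ it follows from Guckenheimer's observation and compactness as $r_*\to0$.

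A visit with $|u_j|=r<r_0$, together with the next $n(r)$ steps, contributes at least $r^{-2\beta}$ by (a). Call a free stretch followed by such a visit and these $n(r)$ steps a block. For small $r_0$ and $\lambda$ close to $1$, a block of length $k$ contributes at least $\lambda^kr^{-\beta}$.

Cut $[s,t)$ into blocks from the left. If the remainder, of length $k$, is free or empty, it contributes at least $C^{-1}\lambda^k$. Otherwise it ends in an unfinished block with a visit at some time $j$. By (a) and (6), it then contributes at least $C^{-1}\lambda^k|u_j|$. This proves (b).

In the unfinished case, $t-j\le n(|u_j|)$, so $|u_t|\ge|u_j|^\beta$. If $\gamma C_0\le1/2$, the hypothesis of (c) gives $|u_t|\le|u_j|^{1/2}$, a contradiction. So under (c) all blocks are complete. When $|u_s|<r_0$, the first block supplies the factor $|u_s|^{-\beta}$. When $|u_s|\ge r_0$, this factor is bounded. ∎

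**Noise above the threshold.** We now prove Theorem 2. Theorem 1 remains true for $|\xi_i|\le2$. After a transient, the network therefore stays in the set of states from which $u_t\in K$ and $|y_t|\le C\delta$ for every such noise. The estimates below are uniform over initial states in this set.

Choose $\beta$ with $2/(1+3\beta)>2-\varepsilon$. Define $r_*$ by $r_*^{1+3\beta}=C(\Delta+\eta)$, with $C$ large enough for Lemma 1 to apply to (7). The assumption on the noise gives, for small $\delta$,

$$
\eta\ge r_*^2. \tag{9}
$$

Set $L=\log(1/r_*)$, $T_0=\lceil L^2\rceil$ and $T=\lceil L^3\rceil$. A time with $|u_t|<r_*$ is called a close pass. Let $\mathcal G_t$ be the event that there is no close pass at times $1,\dots,t-1$. On this event, put

$$
R_t=\frac1{\eta D_{1,t}}+\sum_{s=1}^{t-1}\frac1{|u_s|D_{s,t}}.
$$

Similar distortion sums are used in [18]. The next lemma shows that $1/R_t$ is a scale on which the noise has spread $u_t$, despite the feedback from $y$.

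**Lemma 2.** *For $1\le t\le T$, $R>0$ and every Borel set $J$,*

$$
\mathbb P(\mathcal G_t,\ R_t\le R,\ u_t\in J)\le CR\,|J|.
$$

*Proof.* Fix a noise realization in this event, and replace $\xi_0$ by $\xi_0+(\zeta/\eta)\mathbf 1$. This shifts $u_1$ by $\zeta$ and leaves $y_1$ unchanged. Let $\tilde u_s,\tilde y_s$ be the resulting orbit, for $\zeta$ in the interval

$$
I=\{\zeta:\ |\zeta|<(100RD_{1,t})^{-1}\}.
$$

Note that $|\zeta|<\eta/100$. We claim that $v_s=d\tilde u_s/d\zeta$ satisfies $D_{1,s}/2\le|v_s|\le2D_{1,s}$ on $I$, for all $s\le t$.

Suppose this holds up to a time $s<t$. Then

$$
\sum_{j\le s}\frac{|\tilde u_j-u_j|}{|u_j|}\le\frac1{50R}\sum_{j\le s}\frac1{|u_j|D_{j,t}}\le\frac1{50}.
$$

So the products of $|f'|$ along the two orbits agree within a factor $1.1$. By (8), $|d\tilde y_j/d\zeta|\le C\delta\sum_{i<j}\theta^{j-i}|v_i|$. Since $\delta^2\le\Delta$, it follows that

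$$
|v_{j+1}-f'(\tilde u_j)v_j|\le C\Delta\sum_{i\le j}\theta^{j-i}|v_i|,\qquad j\le s.
$$

By Lemma 1(b), the relative error in this step is at most

$$
C\Delta\sum_{i\le j}\frac{\theta^{j-i}}{D_{i,j+1}}\le\frac{C\Delta}{r_*}\le Cr_*^{3\beta}.
$$

As $Tr_*^{3\beta}\to0$, the claim holds at time $s+1$.

Thus $\tilde u_t$ is monotone on $I$, and the part of $I$ mapped into $J$ has length at most $100R|J||I|$. On each line of this variation, such intervals cover the event and lie within a segment of length $3\eta$. Every compact part of the event has a finite subcover of multiplicity at most two. The event therefore has $\zeta$-length at most $CR|J|\eta$. Fubini's theorem and the bound on the noise density complete the proof. ∎

**Lemma 3.** *The expected number of close passes at times $0,\dots,T$ is at most $2$.*

*Proof.* Suppose that $|u_0|<r_*$, and let $t\le T$ be the next close pass. Lemma 1(a) gives $t>n=n(r_*)$ and $D_{1,n+1}\ge r_*^{-1-2\beta}/2$. Since $|u_t|<|u_j|$ for $1\le j<t$, Lemma 1(c) applies on every $[s,t]$ with $s\ge1$. Using (9), we obtain

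$$
R_t\le\frac{Cr_*^{1+2\beta}}{\eta}+C\sum_{s<t}\lambda^{-(t-s)}|u_s|^{-1+\beta}\le Cr_*^{-1+\beta}.
$$

By Lemma 2 with $J=(-r_*,r_*)$, another close pass occurs within $T$ steps with probability at most $CTr_*^\beta\le1/2$. The strong Markov property gives the result. ∎

The square law enters in this lemma. Elsewhere we need only that $\eta$ is at least some power of $r_*$.

**Lemma 4.** *For $t=T_0$ and every Borel set $J$, $\ \mathbb P(\mathcal G_t,\ u_t\in J)\le C|J|^{\beta/3}$.*

*Proof.* We work on $\mathcal G_t$. For $t/2\le j<t$, let $s\in[1,j]$ minimize $e^{\gamma(j-s)}|u_s|$. Then

$$
r_*\le|u_s|\le e^{-\gamma(j-s)}|u_j|,
$$

so $j-s\le CL$ and $s\ge T_0/4$. By minimality, Lemma 1(c) applies on every $[i,s]$ with $i\ge1$. Hence

$$
R_s\le Cr_*^{-2}\lambda^{-s}+C\sum_{i<s}(e^\gamma/\lambda)^{s-i}|u_s|^{-1+\beta}\le C|u_s|^{-1+\beta}.
$$

Apply Lemma 2 on dyadic ranges of $|u_s|$. The probability that a given $s$ is the minimizer and $|u_s|\le r'$ is then at most $C(r')^\beta$. Summing over $s$, with $r'=re^{-\gamma(j-s)}$, gives

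$$
\mathbb P(\mathcal G_t,\ |u_j|\le r)\le Cr^\beta. \tag{10}
$$

Now let $r\le1$, and consider the inequalities $|u_j|\ge r\lambda^{-(t-j)/4}$ for $1\le j<t$. For $j<t/2$ they hold automatically on $\mathcal G_t$. By (10), the others all hold outside an event of probability $Cr^\beta$. When they hold, Lemma 1(b) gives

$$
R_t\le1+Cr^{-2}\sum_{s<t}\lambda^{-(t-s)/2}\le Cr^{-2}.
$$

By Lemma 2, the required probability is at most $Cr^{-2}|J|+Cr^\beta$. For $0<|J|\le1$, take $r=|J|^{1/3}$. The other cases are immediate. ∎

*Proof of Theorem 2.* Let $\nu_T$ be the average of the laws of $u_1,\dots,u_T$. Apply Lemma 4 to each window of length $T_0$. A close pass spoils at most $T_0$ windows, so Lemma 3 gives

$$
\nu_T(J)\le C|J|^{\beta/3}+3T_0/T .
$$

As $\delta\to0$, we have $T\to\infty$ and $T_0/T\to0$. Every weak limit of $\nu_T$ is therefore invariant under $f$ and satisfies $\nu(J)\le C|J|^{\beta/3}$ on open sets. It is absolutely continuous, so it equals $\mu$ by (F1). The argument applies to any sequence of mismatches and initial states, so the convergence is uniform.

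Let $\psi$ be continuous, and divide time into blocks of length $T$. Given the past, the expected average of $\psi(u_t)$ over each block is $\int\psi\,d\mu+o(1)$. By the strong law for bounded martingale differences, the upper and lower time averages have the same property almost surely. For fixed $\tau$, the functions $q_\tau/\delta^2$ form a bounded set in a finite-dimensional space. We may thus take $\psi=q_\tau/\delta^2$, use (5), and let $\tau\to\infty$. ∎

**Noise below the threshold.** To prove Theorem 3, we construct two periodic attractors of the full network that have different errors. Now let $L=\log(1/\Delta)$. We fix a small $\vartheta>0$, then $\beta\ll\vartheta$, and finally take $\delta$ small.

*Step 1: a reference orbit.* Put $r=\Delta^{1/(1+3\beta)}$ and $n=n(r)$. Then $\Delta^{-1/2}\le\Lambda_n\le4/\Delta$ and $L/(2\log4)\le n\le C_0L$. By Lemma 1(a), $f^n$ maps $[c_1-\Delta,c_1-\Delta/2]$ onto an interval in $X$ of length at least $\Delta^\beta/4$.

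Let $O$ be one of $O_\pm$. By (F3), there is a preimage of $0$ near $O$. Pull it back along $O$ for $k=\lfloor\vartheta L\rfloor$ steps. By (F3) again, the interval above reaches the resulting point in $O(\beta L)$ steps. We obtain an orbit $v_1,\dots,v_P$ of $f$ in $X$ with

$$
v_1\in[c_1-\Delta,c_1-\Delta/2],\qquad v_P=0,\qquad P=n+k+O(\beta L).
$$

It follows the critical orbit for $n$ steps and follows $O$ for $k$ steps.

For $j\le n$ we have $|v_j|\ge\Delta^\beta$. For $n<j<P$ we have $|c_{P-j}|\le4^{P-j}|v_j|$, so (6) gives $|v_j|\ge c\,5^{-(P-j)}$. Let $D_{s,t}$ now refer to this orbit. By Lemma 1(b), there is $C_1$, independent of $\vartheta$ and $\beta$, such that $M=\Delta^{-C_1\vartheta}$ satisfies

$$
P\le M,\qquad D_{s,t}\ge1/M,\qquad D_{1,P}\le M/\Delta\qquad(1\le s\le t\le P).
$$

In particular, $D_{s,t}\le M^3/\Delta$. For small $\vartheta$, the powers of $M$ that occur below are negligible against $1/\delta$ and $\Delta^{-1/2}$.

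The sum $\Sigma=\sum_{j=0}^{P-1}1/(f^j)'(v_1)$ has bounded absolute sum and tends to the positive number in (F4). Indeed, the terms with $j\le n$ are dominated by $2/\Lambda_j$, and the rest total at most $2M^2\Delta^{1/2}$.

*Step 2: coordinates along a nearby cycle.* Consider any $P$-periodic sequence $u_t=v_t+e_t$, $y_t$ with $|e_t|\le\Delta M^4$ and $|y_t|\le C_2\delta$. From the matrices (8), define rows $\mathbf l_t$ backward from $\mathbf l_P=0$ and columns $\mathbf k_t$ forward from $\mathbf k_1=0$:

$$
\begin{aligned}
\tilde\alpha_t&=\alpha_t+\mathbf l_{t+1}V_t, & \mathbf l_t&=(U_t+\mathbf l_{t+1}B_t)/\tilde\alpha_t,\\
\tilde B_t&=B_t-V_t\mathbf l_t, & \mathbf k_{t+1}&=(V_t+\tilde B_t\mathbf k_t)/\tilde\alpha_t .
\end{aligned}
$$

Expanding these recursions and using $D_{s,t}\ge1/M$, induction gives

$$
|\mathbf l_t|+|\mathbf k_t|\le C\delta M,\qquad \tilde\alpha_t=f'(v_t)\bigl(1+O(\Delta M^5)\bigr).
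$$

So products of the $|\tilde\alpha_t|$ are within a factor $2$ of $D_{s,t}$.

For a variation $(u',y')$ at time $t$, set $S_t=u'+\mathbf l_ty'$ and $W_t=y'-\mathbf k_tS_t$. This change of variables is $I+O(\delta M)$. For $1\le t<P$, the linearized dynamics becomes

$$
S_{t+1}=\tilde\alpha_tS_t,\qquad W_{t+1}=\tilde B_tW_t. \tag{11}
$$

The step that closes the cycle is

$$
S_{P+1}=\chi S_P+O(\delta M)W_P,\qquad W_{P+1}=O(\delta M)S_P+O(1)W_P, \tag{12}
$$

where

$$
\chi=\alpha_P+U_P\mathbf k_P+\mathbf l_1(V_P+B_P\mathbf k_P)=-2e_P+\chi_1 .
$$

The term $\chi_1$ depends continuously on the sequence and is $O(\Delta M^2)$.

*Step 3: a true cycle with $\chi=0$.* The shift adds $\kappa$ to the first equation in (7) and changes nothing else. We define a continuous map on the convex set of sequences in Step 2.

Given $(e,y)$, let $\hat y$ be the periodic solution of $\hat y_{t+1}=B(u_t)\hat y_t+G(u_t,y_t)$. It satisfies $|\hat y_t|\le C_2\delta$ if $C_2$ is large. Put $\psi_t=g(u_t,y_t)-e_t^2=O(\Delta)$, and solve

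$$
\hat e_P=\chi_1/2,\qquad \hat e_{t+1}=f'(v_t)\hat e_t+\kappa+\psi_t\ \ (t<P),\qquad \hat e_1=c_1-v_1+\kappa+\psi_P
$$

for $\hat e$ and $\kappa$. Backward substitution gives

$$
\kappa\Sigma=v_1-c_1-\psi_P-\sum_{j=1}^{P-1}\frac{\psi_j}{(f^j)'(v_1)}+\frac{\hat e_P}{(f^{P-1})'(v_1)}. \tag{13}
$$

The last term is $o(\Delta)$. Hence $|\kappa|\le C\Delta$, and $|\hat e_t|\le C\Delta M^3\le\Delta M^4$. By Brouwer's theorem, the map $(e,y)\mapsto(\hat e,\hat y)$ has a fixed point. It is a periodic orbit of the shifted noiseless network, with $\chi=0$.

*Step 4: trapping.* Deviations from this orbit obey (11) and (12), with additional inputs bounded by $C(\eta+|\text{deviation}|^2)$. Put $\Xi=\Delta^2M^{-11}$, and start in the box

$$
|S_1|\le M\Xi,\qquad |W_1|\le\delta M^6\,\Xi/\Delta .
$$

As long as the inputs are at most $\Xi$, Eq. (11) gives

$$
|S_t|\le4M^4\Xi/\Delta,\qquad |W_t|\le C\theta^t|W_1|+C\Xi .
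$$

The deviation is then at most $M^5\Xi/\Delta$, and its square is at most $\Xi/M$. Also $\eta=o(\Xi)$ if $11C_1\vartheta<\varepsilon$. By induction, the inputs remain below $\Xi$ throughout the period. Using (12), $\chi=0$ and $\delta^2\le\Delta\le C\delta$, we find

$$
|S_{P+1}|\le C(\theta^PM^7+1)\,\Xi,\qquad |W_{P+1}|\le C(M^5+\theta^PM^6)\,\delta\,\Xi/\Delta .
$$

Since $P\ge L/(2\log4)$ and $\theta$ is independent of $\vartheta$, we have $\theta^PM^7\to0$ for small $\vartheta$. The box therefore returns into itself for every allowed noise sequence.

*Step 5: the errors.* In the trap, $u_t$ stays within $o(1)$ of the periodic repetition of $v_1,\dots,v_P$. By (5) and Step 1,

$$
E^\pm=\frac{\sum_{t\le n}q_\tau(c_t)+k\,Q(O)}{n+k}+\delta^2\bigl[O(\beta)+O(\theta^\tau)+o(1)\bigr],
$$

with implied constants independent of $\beta$ and $\tau$. The first sum is the same for $O=O_+$ and $O=O_-$, and $k/(n+k)\ge c\vartheta$. Choose $\beta$ small and $\tau$ large. The errors in the two traps then differ by at least $c\,c_*\vartheta\,\delta^2/2$. At least one of them is a fixed multiple of $\delta^2$ away from $Q(\mu)$, which proves Theorem 3. ∎

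**A solvable example.** The failure also occurs for exactly balanced mismatches, with no common shift. Take $N\ge3$, $F=a+m-x^2$, $H=f$, $\sigma=1$, and

$$
A^0=\mathbf 1\mathbf 1^T/N-I,\qquad A'=\rho\,\mathbf 1^T/N .
$$

Let $m$, $\rho$ and $\mathbf 1$ be mutually orthogonal, with $|\rho|^2=N\delta^2$ and $|m|^2=3N\delta^2$. The mismatches are $O(\delta)$, and the averaged unit of [2,3] is exactly $f$. Assumption (iii) holds because $B=0$.

After one step, $y_t=m+\rho u_t+O(\eta)$. The variable $\tilde u=(1+\delta^2)u$ then obeys

$$
\tilde u_{t+1}=a_\delta-\tilde u_t^2+O(\eta),\qquad a_\delta=(a-3\delta^2)(1+\delta^2),
$$

and the instantaneous error is $N\delta^2(3+u_t^2)+O(\delta\eta)$. For $\delta^{4-\varepsilon}\le\eta\ll\delta$, Theorem 2 gives

$$
E^\pm/\delta^2\to N\Bigl(3+\int u^2\,d\mu\Bigr).
$$

Now suppose that $X$ is one interval. The average of $u^2$ is $a-\alpha$ on the fixed point $\alpha$ and $a-1/2$ on the two-cycle. These differ because $\alpha>1/2$. Apply Steps 1–5 to a single map, with no mismatch and with the observable $u^2$. By (13) and (F4), the two resulting shifts satisfy $-C\Delta\le\kappa\le-c\Delta$. Each is realized as $a_\delta-a$ for some $\delta$ with $\delta^2\asymp\Delta$.

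So for $\eta\le\delta^{4+\varepsilon}$, including $\eta=0$, there are two sequences $\delta\to0$ with trapping regions on which the values of $E^\pm/\delta^2$ stay a fixed distance apart. The averaged unit gives one prediction for both, so that prediction cannot hold for both.

**Conclusions.** Stochastic stability of maps satisfying (6) is known for independent perturbations whose total size is comparable with the spread of the noise [18,19]. Those theorems do not cover (7), where the perturbation depends on the past through $y$ and may be almost as large as $\sqrt\eta$. The square law has antecedents in the scaling of periodic windows [20], and in the noise level at which Blumenthal and Yang obtain positive Lyapunov exponents for strongly expanding circle maps [21]. Periodic attractors with anomalous statistics were constructed for single quadratic maps by Thunberg [9]. Theorem 1 uses standard perturbation arguments, while Theorems 2 and 3 are, to our knowledge, new.

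For almost every chaotic quadratic map, and every network satisfying (i)–(iii), the error formula of [2,3] is asymptotically exact in the presence of weak noise. The threshold is $\delta^2$ when the mean mismatch is of order $\delta$ and $\delta^4$ when it is of order $\delta^2$, and neither exponent can be improved. The relevant mean is weighted by the left null vector of the coupling matrix. Noise just above either threshold adds nothing to the error at leading order.

We have not proved a corresponding threshold for chaotic flows such as the Rössler oscillator, for which only Theorem 1 applies. We have also not treated the bubbling regime or the dependence of the constants on $N$.
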